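# The thermal gauge potential and its Lie algebra for Bose gases of arbitrary spin

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the non-abelian thermal gauge potential of a normal Bose gas with any integer spin $F\ge1$ and any s-wave scattering lengths. Starting from the spinor Boltzmann equation with binary collisions, we classify its local equilibria and obtain the spinor damping force of the hydrodynamic regime in closed form. This force is the electric field of an explicit gauge potential, whose static part is fixed uniquely by locality and symmetry. For generic states, every potential that reproduces the force has the full gauge algebra $\mathfrak{su}(2F+1)$. With Maxwell–Boltzmann statistics the smallest algebra is instead $\mathfrak{su}(2)$, $\mathfrak{so}(2F+1)$ or $\mathfrak{su}(2F+1)$, depending on the scattering lengths. The SU(3) structure of a spin-1 gas with unequal scattering lengths is therefore an effect of Bose statistics. We also give the friction rate of every multipole current and the curvature of a spin texture.

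## I. Introduction

The spinor Boltzmann equation (SBE) describes transport by a distribution function that is a matrix in spin space. It goes back to Silin [1], and it accounts for the precession of spin currents in the exchange field [2]. Fürst, Kotulla, Mendl and Spohn proved an H-theorem for an equation of this type with four species of spin-1/2 fermions, and showed that its conservation laws depend on the interaction [3].

Cold atoms extend the subject to higher spin. Endo and Nikuni derived the collisional SBE of the spin-1 Bose gas and calculated the damping of its dipole modes with classical statistics [4]. Natu and Mueller studied its spin waves [5]. Bose enhancement of spin drag has been predicted and measured for two components [6].

Thermal driving can also be represented by a scalar potential, following Luttinger [7], or by a vector potential, following Tatara [8]. Wang proposed a non-abelian version for high-spin Bose gases [9]. He extracted a spinor damping force from the Hartree–Fock terms and related it implicitly to an SU(3) potential for spin 1, expecting other Lie algebras at higher spin. In later work he constructed a temperature-dependent potential for a ferromagnet by a different method, and noted that determining the potential completely from the damping force remains open [10].

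Which potential belongs to the damping force, and which Lie algebra does it require? We answer both questions for every integer spin, within the SBE and under the local equilibrium assumption also made in Ref. [9]. The force is given in Eq. (14), the potential in Eq. (18), and the algebra in the table at the end of Sec. III. No expansion in the polarization or the fugacity is made.

## II. Theoretical formalism

Consider bosons of mass $m$ and integer spin $F\ge1$ in three dimensions. Put $N=2F+1$ and $k_B=1$. The Hamiltonian is

$$H=\int d^3x\Big[\psi^\dagger\Big(-\frac{\hbar^2\nabla^2}{2m}+V+qS_z^2\Big)\psi+\frac12\sum_{abcd}U_{ab,cd}\,\psi_a^\dagger\psi_b^\dagger\psi_d\psi_c\Big],\qquad U=\sum_{J=0,2,\dots,2F}g_J\mathcal P_J. \tag{1}$$

Here $V$ is the trap, $q$ is the quadratic Zeeman energy, $\mathcal P_J$ projects a pair onto total spin $J$, and $g_J=4\pi\hbar^2a_J/m$. We assume that the $a_J$ do not all vanish. The operator $U$ is zero on antisymmetric spin states.

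Let $f(\mathbf x,\mathbf p,t)$ be the Wigner transform of $\langle\psi_b^\dagger\psi_a\rangle$. Write $\int_p=\int d^3p/(2\pi\hbar)^3$, $\varepsilon=p^2/2m$ and $\rho=\int_pf$. The SBE is

$$\partial_tf+\frac{\mathbf p}{m}\cdot\nabla f-\nabla V\cdot\nabla_pf+\frac{iq}{\hbar}[S_z^2,f]=I[f], \tag{2}$$

$$I[f]=-\frac i\hbar[\Sigma,f]+\frac12\{\nabla\Sigma,\nabla_pf\}+C[f],\qquad \Sigma=2\,\mathrm{tr}_2[U(1\otimes\rho)], \tag{3}$$

where $\mathrm{tr}_2$ is the trace over the second atom.

The first two terms of Eq. (3) are the gradient expansion of the Hartree–Fock equation, which is the order kept in Ref. [9]. That equation evolves the one-body density matrix with a Hermitian Hamiltonian, so it produces no entropy. Irreversible damping requires the second-order collision integral

$$C[f]_1=\frac{2\pi}{\hbar}\int_{p_2}\!\int_{p_3}\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4)\,\mathrm{tr}_2\Big(\{\bar f_{12},Uf_{34}U\}-\{f_{12},U\bar f_{34}U\}\Big). \tag{4}$$

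In it, $\mathbf p_4=\mathbf p_1+\mathbf p_2-\mathbf p_3$, $f_{12}=f_1\otimes f_2$ and $\bar f_{12}=(1+f_1)\otimes(1+f_2)$. This is the standard Born collision term [3,4], written for the interaction (1). As in Ref. [4], the second-order energy shift is omitted. We take Eqs. (2)–(4) as our model of a dilute normal gas with $\|\Sigma\|,|q|\ll T$.

We first find the symmetry of the collisions. For a one-atom matrix $X$, put $X^{(1)}=X\otimes1$, $X^{(2)}=1\otimes X$ and $X^{\pm}=(X^{(1)}\pm X^{(2)})/2$. The operator $X^+$ preserves the exchange symmetry of a pair, and $X^-$ reverses it. Define

$$\mathfrak g=\{X=X^\dagger:\ \mathrm{tr}X=0,\ [X^+,U]=0\}. \tag{5}$$

This is a Lie algebra under $i[\,\cdot,\cdot\,]$, and it contains the spin matrices.

We will use the following classification twice [11, Theorem 11.6]. *A complex semisimple Lie algebra of $N\times N$ matrices that acts irreducibly and contains a nilpotent matrix with a single Jordan block is one of $\mathfrak{sl}(N)$, $\mathfrak{so}(N)$ with $N$ odd, $\mathfrak{sp}(N)$ with $N$ even, $\mathfrak{sl}(2)$, or $G_2$ with $N=7$.* Every case other than $\mathfrak{sl}(N)$ preserves a nondegenerate bilinear form. An irreducible subalgebra of $\mathfrak{su}(N)$ is automatically semisimple, because it is compact and has no center by Schur's lemma.

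The theorem applies to the complexification of $\mathfrak g$, which contains $S_+$. Under $\mathfrak{su}(N)$ the symmetric pair states are irreducible, so this symmetry holds exactly when all $g_J$ agree. Under $\mathfrak{so}(N)$ or $G_2$ they split into the singlet and one irreducible complement, which forces $g_2=\dots=g_{2F}$. Conversely, these equalities give $\mathfrak{so}(N)$ invariance, as noted in Ref. [12], so $\mathfrak g$ is never $G_2$. Hence

$$\mathfrak g=\begin{cases}\mathfrak{su}(N),&a_0=a_2=\dots=a_{2F},\\ \mathfrak{so}(N),&a_0\ne a_2=\dots=a_{2F},\\ \mathfrak{su}(2),&\text{otherwise.}\end{cases} \tag{6}$$

Next consider Hermitian matrices $Y$ with $[Y^+,U]=0$ and $Y^-U=0$. They obey $Y^{(1)}U=Y^{(2)}U=Y^+U$, and taking adjoints shows that $Y^{(1)}$ commutes with $U$. For two such matrices,

$$Y^{(1)}Z^{(1)}U=Y^{(1)}Z^{(2)}U=Z^{(2)}UY^{(1)}=Z^{(1)}Y^{(1)}U.$$

Multiply by $U$ and take $\mathrm{tr}_2$. By Schur's lemma $\mathrm{tr}_2U^2$ is a positive multiple of the identity, so $[Y,Z]=0$. These matrices thus form a commuting, rotation-invariant family. The connected rotation group must fix each of its joint eigenspaces, and irreducibility leaves only one. We conclude that

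$$[Y^+,U]=0\ \text{ and }\ Y^-U=0\quad\Longrightarrow\quad Y\propto1. \tag{7}$$

We can now find all local equilibria. Let $f$ be positive definite, continuous and rapidly decaying in $\mathbf p$. The entropy density is $\int_p\mathrm{tr}[(1+f)\ln(1+f)-f\ln f]$. Collisions change it at the rate $\sigma=\int_p\mathrm{tr}\,\Phi C$, where $\Phi=\ln(1+f^{-1})$. Write

$$\int d\nu=\frac{4\pi}{\hbar}\int_{p_1}\!\int_{p_2}\!\int_{p_3}\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_4),\qquad \Phi_{12}=\Phi_1\otimes1+1\otimes\Phi_2=\ln\bar f_{12}-\ln f_{12}.$$

Exchanging the two atoms gives

$$\sigma=\frac12\int d\nu\ \mathrm{tr}\big[\Phi_{12}(\bar f_{12}Uf_{34}U-f_{12}U\bar f_{34}U)\big].$$

Let $|r\rangle$ and $|r'\rangle$ be product eigenbases of $f_{12}$ and $f_{34}$. Put $\mathsf x=(\bar f_{12})_{rr}(f_{34})_{r'r'}$ and $\mathsf y=(f_{12})_{rr}(\bar f_{34})_{r'r'}$. Averaging with the reversed collision yields

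$$\sigma=\frac14\int d\nu\sum_{r,r'}|\langle r|U|r'\rangle|^2\,(\mathsf x-\mathsf y)\ln\frac{\mathsf x}{\mathsf y}\ \ge0. \tag{8}$$

Equality holds exactly when

$$\Phi_{12}U=U\Phi_{34} \tag{9}$$

for every collision. Equation (9) in turn gives $\bar f_{12}Uf_{34}=f_{12}U\bar f_{34}$, and hence $C=0$.

Taking all four momenta equal in Eq. (9) gives $[\Phi(\mathbf p)^+,U]=0$. Since $\Phi_{12}=(\Phi_1+\Phi_2)^++(\Phi_1-\Phi_2)^-$, projecting Eq. (9) from the left onto antisymmetric states gives $(\Phi_1-\Phi_2)^-U=0$. By Eq. (7), $\Phi(\mathbf p)$ is a constant matrix plus a scalar function. That function is a continuous collision invariant, so it is a combination of $1$, $\mathbf p$ and $p^2$ [13]. Therefore *the collision integral vanishes if and only if*

$$f=f^0=\Big[\exp\frac{(\mathbf p-m\mathbf u)^2/2m-\mu}{T}-1\Big]^{-1},\qquad \mu\in\mathbb R\oplus\mathfrak g,\quad \mu<0, \tag{10}$$

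*with one temperature $T$ and one velocity $\mathbf u$ for all components.* The chemical potential $\mu$ is a matrix, and its values at different points need not commute.

## III. The temperature-dependent damping force and thermal gauge potential

Define the flow velocity $\mathbf u$ by $\mathrm{tr}\int_p\mathbf cf=0$, where $\mathbf c=\mathbf p-m\mathbf u$. A Hermitian force $\mathbf E$ would enter the right side of Eq. (2) as $-\frac12\{\mathbf E,\nabla_pf\}$. We define the spinor damping force as the one that transfers the same momentum as the interactions:

$$\tfrac12\{\rho,E_i\}=\mathcal F_i\equiv\int_pc_i\,I[f]. \tag{11}$$

For $\rho>0$ this equation has exactly one solution. It collects all interaction terms, including the exchange terms considered in Ref. [9] and the collisions.

Put $j_i=\int_pc_if$, $\Pi_{ik}=\int_pc_ic_kf/m$ and $\dot u_i=(\partial_t+\mathbf u\cdot\nabla)u_i$. The first moment of Eq. (2) is the identity

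$$\mathcal F_i=\partial_k\Pi_{ik}+\rho\,(\partial_iV+m\dot u_i)+\partial_tj_i+\partial_k(u_kj_i)+j_k\partial_ku_i+\frac{iq}{\hbar}[S_z^2,j_i]. \tag{12}$$

We make the local equilibrium assumption in the following form. As the mean free path tends to zero, the moments in Eq. (12) and their first derivatives tend to those of a smooth state (10). The force stays finite in this limit, because the small deviation $f-f^0$ is multiplied by a large interaction rate. Equation (12) gives its limit without requiring that deviation.

For the state (10) we have $\mathbf j=0$, $\rho=n(\mu,T)$ and $\Pi_{ik}=P(\mu,T)\delta_{ik}$, where

$$P=T\lambda^{-3}\mathrm{Li}_{5/2}(e^{\mu/T}),\qquad n=\partial_\mu P,\qquad \lambda=(2\pi\hbar^2/mT)^{1/2}. \tag{13}$$

Let $s=(\partial_TP)/n$ be the entropy per atom. Label values at the eigenvalue $\mu_a$ by the subscript $a$. In an eigenbasis of $\mu$, first-order perturbation theory gives

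$$(\partial_iP)_{ab}=\frac{P_a-P_b}{\mu_a-\mu_b}(\partial_i\mu)_{ab}+\delta_{ab}\,n_as_a\,\partial_iT.$$

Dividing by $(n_a+n_b)/2$, we obtain *the spinor damping force*

$$(E_i)_{ab}=K_{ab}\,(\partial_i\mu)_{ab}+\delta_{ab}\,(s_a\partial_iT+\partial_iV+m\dot u_i),\qquad K_{ab}=\frac{2(P_a-P_b)}{(\mu_a-\mu_b)(n_a+n_b)}, \tag{14}$$

with $K_{ab}=1$ when $\mu_a=\mu_b$. The scattering lengths enter only through the allowed values of $\mu$.

Set $x=(\mu_a-\mu_b)/2T$ and $y=(\mu_a+\mu_b)/2T$. Expanding the polylogarithms shows that $K_{ab}$ is a weighted average:

$$K_{ab}=\sum_{\ell\ge1}\pi_\ell\kappa_\ell,\qquad \kappa_\ell=\frac{\tanh\ell x}{\ell x},\qquad \pi_\ell\propto\ell^{-3/2}e^{\ell y}\cosh\ell x,\qquad\sum_\ell\pi_\ell=1. \tag{15}$$

For $x\ne0$ the sequence $\kappa_\ell$ is strictly decreasing. Thus $0<K_{ab}<1$, and

$$\frac{\partial K_{ab}}{\partial y}=\frac12\sum_{\ell,\ell'}\pi_\ell\pi_{\ell'}(\ell-\ell')(\kappa_\ell-\kappa_{\ell'})<0. \tag{16}$$

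Maxwell–Boltzmann statistics keeps only $\ell=1$. Then $K_{ab}=\tanh x/x$ is independent of $y$, and is the kernel known from the symmetric logarithmic derivative of a Gibbs state [14].

We now construct the potential. For the minimal coupling $(\mathbf p-\mathbf A)^2/2m+A_0$, the field strengths are

$$\mathcal E_i=-\partial_tA_i-\partial_iA_0+\frac i\hbar[A_i,A_0],\qquad \mathcal B_{ik}=\partial_iA_k-\partial_kA_i-\frac i\hbar[A_i,A_k]. \tag{17}$$

We seek $\mathcal E_i=E_i$. Consider first a stationary state at rest, and choose $A_0=-\mu-V$. The condition becomes

$$-(\partial_tA_i)_{ab}+\frac i\hbar(\mu_a-\mu_b)(A_i)_{ab}=(K_{ab}-1)(\partial_i\mu)_{ab}+\delta_{ab}\,s_a\partial_iT.$$

It is solved by *the thermal gauge potential*

$$\boxed{A_0=-\mu-V,\qquad A_i=\mathcal A_i-t\,s(\mu,T)\,\partial_iT,\qquad(\mathcal A_i)_{ab}=i\hbar\,\frac{1-K_{ab}}{\mu_a-\mu_b}\,(\partial_i\mu)_{ab}.} \tag{18}$$

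The matrix $\mathcal A_i$ is Hermitian. Its kernel is analytic in $(\mu_a,\mu_b)$ and vanishes at $\mu_a=\mu_b$, so the potential is smooth through level crossings. The term linear in $t$ is a matrix counterpart of Tatara's potential [8]. The static term $\mathcal A_i$ is purely non-abelian, since it vanishes when $[\mu,\partial_i\mu]=0$.

For a single profile, other potentials give the same force, for example $A_0=0$ and $\mathbf A=-t\mathbf E$. This freedom disappears if one static local rule must serve all isothermal profiles. Suppose that

$$A_0=\chi(\mu)-V,\qquad A_i=\mathcal L_\mu(\partial_i\mu),$$

where $\chi$ and the linear map $\mathcal L_\mu$ depend smoothly on $\mu$. Require covariance under the group generated by $\mathfrak g$. Require also $A_i[\mu^*]=-A_i[\mu]^*$ in the $S_z$ basis, which expresses time reversal combined with a spin rotation.

The elements of $\mathfrak g$ that commute with $S_z$ are diagonal and form a maximal abelian subalgebra. By covariance we may therefore take $\mu$ diagonal. Three steps then fix the rule.

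1. Rotations about $z$ force $\chi(\mu)$ to be diagonal. For diagonal $\partial_i\mu$, the diagonal part of $\mathcal E_i=E_i$ reads $\partial_i\chi=-\partial_i\mu$. So $\chi+\mu$ is a constant matrix, and covariance at $\mu\propto1$ makes it a scalar.
2. When $\mu$ has simple spectrum, the off-diagonal part of $\mathcal E_i=E_i$ now gives the off-diagonal elements of $\mathcal A_i$.
3. Averaging over rotations about $z$ shows that the diagonal part of $A_i$ depends only on the diagonal part of $\partial_i\mu$. Both are real, so time reversal makes the former zero.

Matrices with simple spectrum are dense in $\mathbb R\oplus\mathfrak g$, and continuity covers the rest. Hence *Eq. (18) is the only such rule, up to a scalar constant in $A_0$.*

Once $A_0$ and the initial value $\mathcal A_i$ are fixed, $\mathcal E_i=E_i$ is a linear ordinary differential equation in time at each point. This makes the temperature-gradient term in Eq. (18) unique as well. For an arbitrary time-dependent flow its solution is

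$$A_i(t)=W(t)\Big[\mathcal A_i(0)-\int_0^tW^\dagger\big(E_i-\partial_i\mu-\partial_iV\big)W\,dt'\Big]W^\dagger(t),\qquad \hbar\,\partial_tW=i\mu W,\quad W(0)=1. \tag{19}$$

The static potential has an independent physical meaning. Consider an ideal Bose gas in true equilibrium, with one-atom energy $\varepsilon-\mu(\mathbf x)$ measured from its chemical potential. Put $G=(\omega-\varepsilon+\mu)^{-1}$. The Moyal expansion of the resolvent is

$$G-\frac{i\hbar}{2m}\,\mathbf p\cdot\big(G\,\nabla\mu\,G^2-G^2\,\nabla\mu\,G\big)+O(\hbar^2).$$

Contour integration against the Bose function gives the first correction to the Wigner function,

$$\delta f_{ab}=-\frac{i\hbar}{2m}\,\frac{(\mathbf p\cdot\nabla\mu)_{ab}}{\mu_a-\mu_b}\Big[\partial_\varepsilon f^0_a+\partial_\varepsilon f^0_b+2\,\frac{f^0_a-f^0_b}{\mu_a-\mu_b}\Big].$$

Using $\int_pp_ip_k\,\partial_\varepsilon f_a^0=-mn_a\delta_{ik}$ and $\int_pp_ip_kf_a^0=mP_a\delta_{ik}$, we find

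$$\int_pp_i\,\delta f=\tfrac12\{\rho,\mathcal A_i\}. \tag{20}$$

Thus, to first order in $\hbar$, $\mathcal A_i/m$ is the drift velocity of the persistent spin current when an external field holds the same texture in equilibrium. Such currents were related to externally imposed non-abelian fields by Tokatly [15].

It remains to find the Lie algebra. Any $N\times N$ force can be expanded in the identity and the generators of SU($N$), so such an expansion does not show that they are all needed. We use a gauge-invariant notion: the *gauge algebra* of a potential is the traceless part of its space-time holonomy algebra. It contains the traceless parts of the field strengths and of their covariant derivatives at the base point [16].

By Eq. (10), spin textures $\mu=\mu_0+b\,\mathbf e\cdot\mathbf S$ with $|\mathbf e|=1$ are local equilibria for all scattering lengths. At a point where $b>0$, take the $z$ axis along $\mathbf e$. Equation (14) becomes

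$$E_i=b\,(\partial_ie_x\,M_x+\partial_ie_y\,M_y)+\text{diagonal},\qquad(M_{x,y})_{ac}=K_{ac}\,(S_{x,y})_{ac}. \tag{21}$$

The matrices $M_\pm=M_x\pm iM_y$ are real and are transposes of each other. Each is a single Jordan block, because $K_{a+1,a}>0$. A nonzero subspace invariant under $M_+$ contains $|F\rangle$, from which $M_-$ generates the whole space. So $M_x$ and $M_y$ generate an irreducible algebra, and the classification of Sec. II applies.

Suppose this algebra were smaller than $\mathfrak{su}(N)$. It would preserve a nondegenerate bilinear form $D$, which means $DM_\pm D^{-1}=-M_\mp$. Then $D$ maps $\ker M_+=\mathbb C|F\rangle$ onto $\ker M_-=\mathbb C|{-F}\rangle$, and it conjugates $M_+M_-$ into $M_-M_+$. Comparing the eigenvalues on these two states gives

$$2F\,K_{F,F-1}^2=2F\,K_{-F+1,-F}^2. \tag{22}$$

The two pairs of levels have the same $x=b/2T$ and different $y$. Equation (22) therefore contradicts Eq. (16). Hence *$M_x$ and $M_y$ generate $\mathfrak{su}(N)$.*

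For the stationary potential (18), the covariant time derivative acts on $E_i$ as $-(i/\hbar)[\mu,\cdot\,]$. It removes the diagonal part of Eq. (21) and rotates $M_x$ into $M_y$. The first and second derivatives therefore span $M_x$ and $M_y$ whenever $\partial_i\mathbf e\ne0$. So *the potential (18) of a spin texture has gauge algebra $\mathfrak{su}(N)$ as soon as $b\,\nabla\mathbf e\neq0$ at one point.*

Generically, no other potential has a smaller algebra. Suppose that $T$, $\mu_0$ and $b$ have zero gradient at a point, while $\partial_1\mathbf e$ and $\partial_2\mathbf e$ are independent. The traceless parts of $E_1$ and $E_2$ then span $M_x$ and $M_y$. Some determinant formed from $N^2-1$ of their iterated commutators is therefore nonzero. This determinant is analytic in the data $(T,\mu,\nabla T,\nabla\mu)$, which range over a connected domain. It thus vanishes only on a closed set of measure zero. Outside that set, every potential with $\mathcal E_i=E_i$ has gauge algebra $\mathfrak{su}(N)$, whether or not the state is stationary.

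With Maxwell–Boltzmann statistics, $K_{ab}$ depends only on $\mu_a-\mu_b$ and $s=5/2-\mu/T$. The kernels in Eqs. (14) and (18) are then functions of $[\mu,\cdot\,]$. So the force and the potentials (18) and (19) take values in $\mathbb R\oplus\mathfrak g$. Conversely, at a point with $\mu\propto1$ the traceless part of $E_i$ is that of $\partial_i\mu$, which is arbitrary in $\mathfrak g$. A semisimple Lie algebra is generated by two elements [17], so the same analyticity argument shows that generic forces generate all of $\mathfrak g$.

We have proved that *for generic local equilibria, the smallest gauge algebra that can reproduce the damping force is as follows.*

| Scattering lengths | Maxwell–Boltzmann | Bose–Einstein |
|---|---|---|
| all equal | $\mathfrak{su}(2F+1)$ | $\mathfrak{su}(2F+1)$ |
| $a_0\ne a_2=\dots=a_{2F}$ | $\mathfrak{so}(2F+1)$ | $\mathfrak{su}(2F+1)$ |
| all other cases | $\mathfrak{su}(2)$ | $\mathfrak{su}(2F+1)$ |

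## IV. Analytical results

We first calculate how strongly the force (11) damps a current. Take a uniform unpolarized gas with fugacity $z=e^{\mu_0/T}<1$ and density $n$ per component. Let $X$ be a Hermitian multipole of rank $1\le L\le2F$ with $\mathrm{tr}X^2=1$. A small drift $v$ of this multipole is described by

$$\delta f=f^0(1+f^0)\,\phi,\qquad\phi=vp_xX/T,\qquad j_x=mnvX.$$

The Hartree–Fock terms vanish at linear order. With $w=f_1^0f_2^0(1+f_3^0)(1+f_4^0)$, linearizing Eq. (4) gives

$$\mathcal F_x=\int d\nu\;w\,p_{1x}\,\mathrm{tr}_2\Big[U\phi_{34}U-\tfrac12\{\phi_{12},U^2\}\Big],$$

where $\phi_{12}$ is defined like $\Phi_{12}$. Each rank occurs once among the $N\times N$ matrices, so rotational invariance implies $\mathcal F_x=-\Gamma_Lj_x$.

Put $\mathbf p_{1,2}=\mathbf Q/2\pm\mathbf k$, so that $\phi_{12}=(v/T)(Q_xX^++2k_xX^-)$. Take the trace with $X$ and symmetrize in the two atoms. Terms odd in $X^-$ drop out, leaving

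$$mn\,\Gamma_L=\frac1{6T}\int d\nu\;w\,(\alpha_LQ^2+4\beta_Lk^2),\qquad\alpha_L=\tfrac12\|[X^+,U]\|^2,\quad\beta_L=\|X^-U\|^2, \tag{23}$$

with Hilbert–Schmidt norms. By Eq. (7), $\alpha_L$ and $\beta_L$ cannot both vanish. *Every multipole current is therefore damped, even if only one scattering length is nonzero.*

The recoupling formula for an operator acting on one of two spins [18] gives

$$d^L_{JJ'}\equiv\|\mathcal P_{J'}X^{(1)}\mathcal P_J\|^2=(2J+1)(2J'+1)\begin{Bmatrix}J&J'&L\\F&F&F\end{Bmatrix}^2.$$

Consequently

$$\alpha_L=\frac12\sum_{J,J'\ \mathrm{even}}(g_J-g_{J'})^2d^L_{JJ'},\qquad\beta_L=\sum_{J\ \mathrm{even},\ J'\ \mathrm{odd}}g_J^2\,d^L_{JJ'}. \tag{24}$$

For the momentum integrals, set $\xi=Q/\sqrt{8mT}$, $\eta=k/\sqrt{2mT}$ and $\tau=\xi^2+\eta^2-\ln z$. Then $w=e^{2\tau}f^0_1f^0_2f^0_3f^0_4$ and $f^0_1f^0_2=(1+f^0_1+f^0_2)/(e^{2\tau}-1)$. The average of $1+f^0_1+f^0_2$ over the direction of $\mathbf k$ is $\Lambda/2\xi\eta$, where

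$$\Lambda=\ln\frac{\sinh(\tau/2+\xi\eta)}{\sinh(\tau/2-\xi\eta)}.$$

The outgoing pair gives the same factor, so $w$ averages to $\Lambda^2/(16\xi^2\eta^2\sinh^2\tau)$. The radial integral over the outgoing relative momentum contributes $mk/2$. We obtain

$$\Gamma_L=\frac{16\,m^3T^2}{3\pi^{7/2}\hbar^7\,\mathrm{Li}_{3/2}(z)}\int_0^\infty\!\!\int_0^\infty\frac{\eta\,(\alpha_L\xi^2+\beta_L\eta^2)\,\Lambda^2}{\sinh^2\tau}\,d\xi\,d\eta. \tag{25}$$

This is the exact initial decay rate of a small rigid drift. As an estimate of a steady transport coefficient, it is the first Chapman–Enskog approximation.

For $z\to0$ we have $\Lambda\to2\xi\eta$, and the integrals are Gaussian:

$$\Gamma_L\to\frac{2n\,m^{3/2}T^{1/2}}{3\pi^{3/2}\hbar^4}\,(3\alpha_L+4\beta_L). \tag{26}$$

If all $a_J=a$, then $\alpha_L=0$ and $\beta_L=Ng^2/4$. Equation (26) reduces to $\frac{32}{3}Nn\,a^2\sqrt{\pi T/m}$, the known hard-sphere rate for cross section $4\pi a^2$ [19].

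Next we calculate the curvature of the potential (18) for a texture with constant $T$, $\mu_0$ and $b$. Write $\mathbf e\cdot\mathbf S=RS_zR^\dagger$ with a spin rotation $R$, and put $\theta_i=iR^\dagger\partial_iR=\sum_c\theta_i^cS_c$. In the rotated frame,

$$A_i'=R^\dagger A_iR+\hbar\theta_i=\hbar\,(\theta_i^xM_x+\theta_i^yM_y+\theta_i^zS_z).$$

Insert this in Eq. (17) and use $\partial_i\theta_k-\partial_k\theta_i=i[\theta_i,\theta_k]$. The terms linear in $M_{x,y}$ cancel, because these matrices commute with $S_z$ in the same way as $S_{x,y}$. The remainder is

$$\mathcal B'_{ik}=-\hbar\,\Omega_{ik}\Big(S_z-\tfrac12[M_+,M_-]\Big),\qquad\Omega_{ik}=\theta_i^x\theta_k^y-\theta_i^y\theta_k^x=\mathbf e\cdot(\partial_i\mathbf e\times\partial_k\mathbf e). \tag{27}$$

The curvature vanishes as $b\to0$ and tends to the Berry curvature $-\hbar\Omega_{ik}S_z$ as $b/T\to\infty$. The Uhlmann connection of a thermal spin has a similar temperature dependence [20], but it always stays in $\mathfrak{su}(2)$.

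As an example, take $F=1$, as for $^{87}$Rb or $^{23}$Na. Equation (24) gives

$$\alpha_1=0,\qquad\beta_1=\frac{4g_0^2+5g_2^2}{12},\qquad\alpha_2=\frac{(g_0-g_2)^2}{3},\qquad\beta_2=\frac{3g_2^2}{4}$$

for the spin and nematic currents. With $K_+=K_{1,0}$ and $K_-=K_{0,-1}$, the force and curvature of the above texture in a box are

$$E_i=\frac b2(K_++K_-)\,\partial_i(\mathbf e\cdot\mathbf S)+\frac b2(K_+-K_-)\,\partial_i(\mathbf e\cdot\mathbf S)^2, \tag{28}$$

$$\mathcal B'_{ik}=-\hbar\,\Omega_{ik}\ \mathrm{diag}\big(1-K_+^2,\ K_+^2-K_-^2,\ K_-^2-1\big). \tag{29}$$

Classically $K_+=K_-$, and both are pure spin vectors. Bose statistics gives $K_+<K_-$. This adds a nematic force and a curvature in the $m_F=0$ component, and it enlarges SO(3) to SU(3). For $b\ll\min(T,|\mu_0|)$, Eq. (15) gives

$$K_--K_+\simeq\frac{b^3}{12T^3}\,z\frac{d}{dz}\frac{\mathrm{Li}_{-1/2}(z)}{\mathrm{Li}_{3/2}(z)}. \tag{30}$$

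This is $\sqrt2\,z\,b^3/16T^3$ at small fugacity. It grows as $|\mu_0|^{-5/2}$ on approaching condensation, as long as the kinetic description holds.

## V. Summary and discussions

For every integer spin, we have obtained the damping force of a normal Bose gas in local equilibrium and the thermal gauge potential that generates it. In this regime, Eqs. (18) and (19) and their uniqueness answer the question raised in Ref. [10]. The SU(3) algebra proposed in Ref. [9] extends to $\mathfrak{su}(2F+1)$, and for generic states no choice of potential can reduce it. Unless all scattering lengths are equal, the full algebra appears only because of Bose statistics.

The results rest on two inputs that we have not derived from the many-body problem: the kinetic equation (2)–(4), and the convergence of its solutions to local equilibrium. The friction rates (25) need only the first. Condensed gases and the critical region are outside the model.

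The force (14) is the sum of collisional friction and the mean-field contributions. Only this sum is independent of the interaction strength. The potential represents that momentum transfer and does not replace the collision integral, so its curvature adds no Lorentz force to Eq. (2). Its static part could be measured through the equilibrium current (20), which for spin 1 has a nematic drift velocity only when Bose statistics matters.
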